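\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem*{theorA}{Theorem~A}
\newtheorem*{theorB}{Theorem~B}
\newtheorem*{theorC}{Theorem~C}
\newtheorem*{corD}{Corollary~D}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\def\R{{\mathbb R}}
\def\Prob{{\mathbf P}}
\def\Var{{\mathbf{Var}}}
\def\E{{\mathbf E}}
\def\Med{{\mathbf{Med}}}
\def\G{{\mathcal G}}
\def\ind{{\mathbf 1}}
\DeclareMathOperator{\osc}{osc}

\title{The $\ell_p^n$--norm of the Gaussian vector: exact variance, optimal concentration, and Dvoretzky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the standard Gaussian vector in $\R^n$. Lytova and Tikhomirov, completing a result of Paouris, Valettas and Zinn, determined $\Var\|G\|_p$ up to a constant multiple. We determine it up to a factor $1+o(1)$ for all $p=p(n)\in[1,\infty]$, including both transition windows. For $p\geq2$ we also find all central moments and the concentration function of $\|G\|_p$ up to universal constants, and do the same for the deviation of the norm over a Gaussian subspace. This leads to a two-sided formula for the distortion of a random $k$--dimensional subspace of $\ell_p^n$ in the almost isometric regime, valid for all $p$ and $k$. The formula settles the dependence on $\varepsilon$ in the random Dvoretzky theorem for $\ell_p^n$.
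\end{abstract}

\section{Introduction}

Throughout the paper $n$ is a large integer, $L:=\log n$, $g$ is a standard Gaussian variable, and $G$ is the standard Gaussian vector in $\R^n$. For $p>2$, the norm $\|G\|_p$ fluctuates much less than its Lipschitz constant suggests. Paouris, Valettas and Zinn \cite{PVZ} found the order of its variance for $p\leq cL$ and for $p\geq CL$. Lytova and Tikhomirov \cite[Theorem~A]{LT} found the order for all $p$. They showed that the behavior changes in two windows of width $\sqrt L$, located at
$$p_1:=\frac{2L}{\log(2e)}\qquad\mbox{and}\qquad 2L.$$
Limit laws for $\ell_p^n$--norms of i.i.d.\ samples with growing $p$ were studied in \cite{Schlather,Bogachev,Janssen}, and for the closely related random energy model in \cite{BKL}. Such laws do not by themselves give the variance, which between the two windows is produced by rare events.

Much of the interest in these questions comes from Milman's random version of Dvoretzky's theorem. For a subspace $E\subset\R^n$, set
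$$d_p(E):=\sup_{y\in E\cap S^{n-1}}\|y\|_p\Big/\inf_{y\in E\cap S^{n-1}}\|y\|_p,$$
and let $k(n,p,\varepsilon)$ be the largest $k$ such that a uniformly distributed $k$--dimensional subspace satisfies $d_p(E)\leq1+\varepsilon$ with probability at least $1/2$. For $p=\infty$ the order of this quantity was found by Schechtman \cite{S07} and Tikhomirov \cite{T14}. For finite $p$, estimates were obtained in \cite{PVZ}; see also the concentration inequalities of Naor \cite{Naor}. Fresen \cite{Fresen} obtained the lower bound $c\min(c^p\varepsilon^2n,\,p(\varepsilon n)^{2/p})$ for $2<p\leq CL$. Al-Ghattas, Chen and Sanz-Alonso \cite{ACS} gave bounds for the underlying empirical process which are sharp up to factors depending on $p$. Recently, Pellegrino and Teixeira \cite{PT} found the leading term of the distortion itself (as opposed to its excess over $1$) for $k$ of order $n^{2/p}$ and for logarithmic $p$. A complete description of the relation between $n,p,k$ and $\varepsilon$ is mentioned as open in \cite{LT}, and to our knowledge it has remained so.

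Our first result gives the exact asymptotics of the variance. We write $a\sim b$ if $a/b\to1$ as $n\to\infty$, and $a\simeq b$ if $a/b$ lies between two positive universal constants. Let $\Phi$ be the distribution function of $g$, let $\mu_p:=\E|g|^p$, and put
$$J(\alpha):=\int_0^\infty\frac{\log^2(1+x)}{x^{1+\alpha}}\,dx,\qquad0<\alpha<2.$$

\begin{theorA}
Let $n\to\infty$ and $p=p(n)\in[1,\infty]$.
\begin{itemize}
\item[(i)] If $(p-p_1)/\sqrt L$ is bounded from above, then
$$\Var\|G\|_p\sim\frac{\mu_{2p}-\mu_p^2}{p^2\mu_p^{2-2/p}}\;n^{2/p-1}\;\Phi\Big(\frac{2L-p\log(2e)}{\sqrt p}\Big).$$
\item[(ii)] If $(p-p_1)/\sqrt L\to\infty$ and $(p-2L)/\sqrt L$ is bounded from above, then, with $\alpha:=n^{2/p}/e$,
$$\Var\|G\|_p\sim\sqrt{\frac2\pi}\,\Big(\frac\alpha p\Big)^{3/2}J(\alpha)
\Big[\sqrt2\,\Phi\Big(\frac{2L-p}{\sqrt{2p}}\Big)\Big]^{-\alpha}n\,e^{-\alpha p/2}.$$
\item[(iii)] If $(p-2L)/\sqrt L\to\infty$, then
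$$\Var\|G\|_p\sim\frac{\pi^2}{12L}\Big(1-\frac{4L^2}{p^2}\Big).$$
\end{itemize}
\end{theorA}

Every sequence $p(n)$ has a subsequence of one of the three types, so the description is complete.

The second result passes from the variance to all moments, and from one vector to a subspace. For a standard Gaussian vector $X$ in $\R^k$, define $T=T(k,u)$ by
$$\Prob\{\|X\|_2>T\}=e^{-u}/n,$$
and let $\xi:=T(1,0)$. Define $m$ and $\sigma$ by
$$m^p:=n\,\E\min(|g|,\xi)^p,\qquad\sigma^2:=n\,\E\min(|g|,\xi)^{2p}.$$
Explicit equivalents of $m^p$ and $\sigma^2$ are given in \eqref{eq:trunc}. Finally, set
$$\Delta=\Delta(k,u):=\begin{cases}
\big(m^p+\sigma\sqrt{u+(k-1)\log p}+T^p\big)^{1/p}-m,&2\leq p\leq3L;\\
T-\xi,&3L<p\leq\infty.\end{cases}$$

\begin{theorB}
There are universal constants $n_0,u_0,C,c>0$ with the following property. Let $n\geq n_0$, $k\geq1$, $2\leq p\leq\infty$, let $\G$ be the $n\times k$ standard Gaussian matrix, and let
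$$D:=\sup_{x\in S^{k-1}}\big|\|\G x\|_p-\Med\|G\|_p\big|.$$
Then for all $u\geq u_0$,
$$\Prob\{D>C\Delta(k,u)\}\leq e^{-u}\leq\Prob\{D\geq c\Delta(k,u)\}.$$
\end{theorB}

Integrating the quantiles for $k=1$, we get, with constants independent of $n,p$ and $r$,
$$\Big(\E\big|\|G\|_p-\E\|G\|_p\big|^r\Big)^{1/r}\simeq\Big(\int_{u_0}^\infty\Delta(1,u)^re^{-u}\,du\Big)^{1/r},\qquad r\geq1.$$
The main theorem of \cite{LT} concerns the case $r=2$.

The third result is the sharp random Dvoretzky theorem for $\ell_p^n$. Put $R:=T(k,0)$, and let $\delta(n,p,k)$ be the minimum of $1$ and
$$\begin{cases}
|p-2|\sqrt{k/n}+|k^{p/2}-k|/n,&1\leq p<3;\\[2pt]
\big(1+m^{-p}(\sigma\sqrt{k\log p}+R^p)\big)^{1/p}-1,&3\leq p\leq3L;\\[2pt]
(k/L)\log(2+L/k),&3L<p\leq\infty.\end{cases}$$

\begin{theorC}
For any $\eta\in(0,1)$ there are $n_\eta,C_\eta>0$, depending only on $\eta$, with the following property. Let $n\geq n_\eta$, $1\leq p\leq\infty$, $2\leq k\leq n$, and let $E$ be a uniformly distributed $k$--dimensional subspace of $\R^n$. Then with probability at least $1-\eta$,
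$$C_\eta^{-1}\delta(n,p,k)\leq\min\big(1,d_p(E)-1\big)\leq C_\eta\,\delta(n,p,k).$$
\end{theorC}

We make no claim about the size of distortions greater than $2$. Here are two cases in which the formula is easy to invert.

\begin{corD}
(a) For large $n$, $3\leq p\leq L/2$ and $0<\varepsilon\leq c$,
$$k(n,p,\varepsilon)\simeq1+\min\Big(\frac{p^2\varepsilon^2n}{2^p\log p},\ p\,(\varepsilon n)^{2/p}\Big).$$
(b) Fix $a>0$ and $b\in(0,2)$. Let $\gamma:=\frac12(1-b\log2)$ if $b\leq1$, and $\gamma:=1-\frac b2\log\frac{2e}b$ if $b\geq1$. For large $n$, the dimension $k(n,b\log n,n^{-a})$ equals $1$ if $a>\gamma$. If $a<\gamma$, it is of order $\log n$, with constants depending on $a$ and $b$.
\end{corD}

For comparison, in the setting of (b), Corollary~B of \cite{LT} provides only subspaces of bounded dimension.

\bigskip

As in \cite{LT}, we work with truncated Gaussians. For Theorem~A with $p\leq(2+o(1))L$, we show that the Efron--Stein inequality and the H\'ajek projection give asymptotically equal bounds. For larger $p$ we use the standard max-stability property of exponential variables. The constant obtained there corresponds to the known variance of the limiting free energy of the random energy model \cite[Lemma~4.3]{BPZ}.

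The two terms in $\Delta$ reflect the classical alternative between a Gaussian fluctuation and one large summand (see \cite{Nagaev}). The large summand comes from the longest row of $\G$, whose role is known from \cite{T14}; single rows also give the extremal directions in \cite{ACS,PT}. For the upper bound we combine the Maurey--Pisier rotation \cite{Pisier} with chaining, following \cite{S89,PVZ}. The difficulty is that no factor $C^p$, or even $\log p$, may be lost. We avoid such losses by truncating at the exact level $T$ or just below it, and by showing that in every direction only boundedly many coordinates are affected. The lower bounds rest on Sudakov minoration for Bernoulli processes.

Section~\ref{s:prelim} contains notation and auxiliary estimates. Theorem~A is proved in Section~\ref{s:var}. The upper and lower bounds of Theorem~B are proved in Sections~\ref{s:upper} and~\ref{s:lower}, and Theorem~C and Corollary~D in Section~\ref{s:dvor}.

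\section{Preliminaries}\label{s:prelim}

The letters $C,c$ denote positive universal constants which may change from line to line, and $a\lesssim b$ means $a\leq Cb$. We put $M:=\Med\|G\|_p$. The rows of $\G$ are $X_1,\dots,X_n$. For $f:\R\to\R$ and $x\in S^{k-1}$ we write
$$V_f(x):=\sum_{i=1}^nf(\langle X_i,x\rangle),\qquad F(x):=\|\G x\|_p^p.$$
Unless indicated otherwise, $\sup$, $\inf$ and $\osc:=\sup-\inf$ are taken over $S^{k-1}$. A prime on a random object denotes an independent copy, and $\epsilon_i$ are independent random signs.

On $(0,\infty)$ the function $e^{t^2/2}\Prob\{|g|>t\}$ decreases, while $te^{t^2/2}\Prob\{|g|>t\}$ increases to $\sqrt{2/\pi}$. Hence
\begin{gather}
\sqrt{2/\pi}\,ne^{-\xi^2/2}\sim\xi,\qquad0\leq2L-\xi^2\lesssim\log L,\label{eq:xi}\\
e^{-v}\leq n\Prob\{g^2>\xi^2+v\}\leq e^{-v/2},\qquad v\geq0.\label{eq:tail}
\end{gather}

\subsection{Bernoulli sums}

\begin{theor}[{Sudakov minoration and contraction; see \cite[Section~5.3]{Tal}}]\label{t:sud}
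Let $A\subset\R^d$ be a set of $N$ points with $\|z\|_\infty\leq b$ and $\|z-\widetilde z\|_2\geq v$ for all distinct $z,\widetilde z\in A$. Then
$$\E\max_{z\in A}\sum\nolimits_i\epsilon_iz_i\gtrsim\min\big(v\sqrt{\log N},\,v^2/b\big).$$
For any finite $A$, the left hand side does not increase if a $1$--Lipschitz function vanishing at $0$ is applied to all coordinates.
\end{theor}

\begin{theor}[{Kleitman \cite{Kleitman}; see \cite[Section~4]{Boll}}]
If $j\geq1$ vectors $z_1,\dots,z_j$ of a normed space have norm at least $s>0$, then for any $z$,
$$\Prob\Big\{\Big\|z+\sum\nolimits_i\epsilon_iz_i\Big\|<s\Big\}\leq2^{-j}\binom j{\lfloor j/2\rfloor}\leq\min(1/2,\,j^{-1/2}).$$
\end{theor}

We use the second theorem as follows. Let $W_i$ be finitely many independent symmetric random continuous functions, let $\|\cdot\|$ be the uniform norm or the seminorm $\osc$, and let $\sum_i\Prob\{\|W_i\|\geq s\}\geq\nu$. Then
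\begin{equation}\label{eq:LO}
\Prob\Big\{\Big\|\sum\nolimits_iW_i\Big\|\geq s\Big\}\geq\max\Big(\frac{1-e^{-\nu}}2,\ 1-\frac C{\sqrt\nu}\Big).
\end{equation}
Indeed, replace $W_i$ with $\epsilon_iW_i$ and condition on the $W_i$. The number of indices with $\|W_i\|\geq s$ is zero with probability at most $e^{-\nu}$, and is less than $\nu/2$ with probability at most $4/\nu$. We also note that for any random function $V$,
\begin{equation}\label{eq:desym}
\Prob\{\osc V<s/2\}^2\leq\Prob\{\osc(V-V')<s\}.
\end{equation}

\subsection{Quantiles of the longest row}

The following notation is kept for the rest of the paper:
$$w:=T^2-\xi^2,\qquad q:=u+(k-1)\log p,\qquad B=B(k,u):=\sigma\sqrt q+T^p.$$

\begin{lemma}\label{l:T}
(a) For $u\geq-L/4$ we have $T^2\geq k+L$ and $0\leq\frac{\partial}{\partial u}\log T\leq1/L$.

(b) For $u\geq0$ we have $u\leq w\simeq u+(k-1)\log(2+L/k)$. If $k\geq2$, then also $\log L+k\log(eT^2/k)\lesssim w$.
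\end{lemma}
\begin{proof}
Write $\|X\|_2^2=g^2+Y$, where $Y$ is an independent chi-square variable with $k-1$ degrees of freedom.

(a) Since $\Prob\{Y\geq k-1\}\geq c$, we have $\Prob\{\|X\|_2^2>k+L\}\geq c\,\Prob\{g^2>L+1\}\geq n^{-3/4}$. Thus $T^2\geq k+L$. The density of $\log\|X\|_2$ is proportional to $\exp(ks-e^{2s}/2)$, so its logarithmic derivative is at most $-L$ for $s\geq\log T$. The ratio of the tail to the density at $\log T$, which equals $\frac\partial{\partial u}\log T$, is therefore at most $1/L$.

(b) For $k=1$ apply \eqref{eq:tail}. Let $k\geq2$. We have $\Prob\{g^2>T^2-y\}\geq e^{y/2}\Prob\{g^2>T^2\}$ for $0\leq y\leq T^2$, and $\Gamma(\frac{k+1}2)\leq(\frac{k+2}4)^{(k-1)/2}$. By \eqref{eq:tail} and (a),
$$e^{w-u}\geq\E\,e^{Y/2}\ind_{\{Y\leq T^2\}}=\frac{(T^2/2)^{(k-1)/2}}{\Gamma(\frac{k+1}2)}\geq\Big(2+\frac L{2k}\Big)^{(k-1)/2}.$$
This is the lower bound for $w$. Next, Chernoff's bound $\Prob\{\|X\|_2^2>s\}\leq(es/k)^{k/2}e^{-s/2}$, valid for $s\geq k$, gives $T^2\leq2L+2u+k\log(eT^2/k)$. As $T^2\leq2L+w$,
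$$k\log(eT^2/k)\leq k\log\big(2e(1+L/k)\big)+w/2.$$
The remaining claims follow, because $2L-\xi^2\lesssim\log L\lesssim k\log(2+L/k)$.
\end{proof}

By (a), for $p\leq3L$ a bounded shift of $u$ changes $T^p$ by a bounded factor. Also, since $T-\xi\geq w/(2T)$ and $T^2\leq2L+w$, we have for $w>0$
\begin{equation}\label{eq:TL}
T/L\leq(4/w+2/L)(T-\xi).
\end{equation}

\begin{lemma}\label{l:q}
Let $2\leq p\leq3L$ and $u\geq1$. Then $q\lesssim w\log p$ and $q\lesssim w^2$. If $k\leq\sqrt L$, then $q\lesssim w$. Moreover, for all $k$,
$$q\,\min(\sqrt{2p},\xi)^p\lesssim T^p.$$
\end{lemma}
\begin{proof}
The first three bounds follow from Lemma~\ref{l:T}(b). If $p>\xi^2/100$, then
$$(T/\xi)^p=(1+w/\xi^2)^{p/2}\geq\big(1+pw/(4\xi^2)\big)^2\gtrsim w^2\gtrsim q.$$
Otherwise $(T^2/(2p))^{p/2}\geq50^{p/2-1}T^2/(2p)\gtrsim w\log p\gtrsim q$.
\end{proof}

\subsection{Truncated and negative moments}

We quote two estimates from \cite{LT}. By \cite[Corollary~2.4]{LT} and \eqref{eq:xi}, for $1\leq r\leq6L$,
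\begin{equation}\label{eq:trunc}
n\E\min(|g|,\xi)^r\simeq n\E|g|^r\ind_{\{|g|\leq\min(\sqrt r,\xi)\}}\simeq
\begin{cases}n(r/e)^{r/2},&r\leq\xi^2;\\ \xi^{r+2}/(\xi+r-\xi^2),&r\geq\xi^2.\end{cases}
\end{equation}
By \cite[Proposition~3.2 and Remark~3.3]{LT}, for $1\leq p\leq4L$,
\begin{equation}\label{eq:neg}
\E\|G\|_p^{-4p}\lesssim m^{-4p}.
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:triv}
\xi\leq M,\qquad\xi\leq m\leq n^{1/p}\xi,\qquad\max(\xi^{2p},cn)\leq\sigma^2\leq\xi^pm^p.
\end{equation}

\begin{lemma}\label{l:med}
For $1\leq p\leq3L$ we have $M^p\simeq m^p$.
\end{lemma}
\begin{proof}
The sum $U:=\sum_i\min(|g_i|,\xi)^p$, where $g_i$ are the coordinates of $G$, has mean $m^p$ and variance at most $\xi^pm^p$. With probability at least $1-e^{-2}$ we have $\|G\|_\infty^p\leq T(1,2)^p\leq e^6\xi^p$, and then $\|G\|_p^p\leq e^6U$. So $M^p\lesssim m^p$ by Markov's inequality. If $m^p\geq10\xi^p$, then $M^p\geq m^p/2$ by Chebyshev's inequality. Otherwise use $M\geq\xi$.
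\end{proof}

To pass from $p$-th powers to norms we use the concave function
\begin{equation}\label{eq:omega}
\omega_a(s):=(a^p+s)^{1/p}-a=\frac1p\int_0^s(a^p+y)^{1/p-1}\,dy.
\end{equation}
It changes by a bounded factor when $a^p$ and $s$ do. It is at most $s/(pa^{p-1})$, and is of this order when $s\lesssim a^p$. For $2\leq p\leq3L$ we have $\Delta=\omega_m(B)\simeq\omega_M(B)$.

\section{Asymptotics of the variance}\label{s:var}

Put $\psi(t):=\omega_m(t^p)$. We first reduce the problem to one dimension.

\begin{lemma}\label{l:reduce}
If $\limsup p/\xi^2\leq1$, then $\xi^p=o(m^p)$ and $\Var\|G\|_p\sim n\Var\,\psi(|g|)$.
\end{lemma}
\begin{proof}
The ratio $m^p/\xi^p=n\E\min(|g|/\xi,1)^p$ decreases in $p$. By \eqref{eq:trunc} it is of order $1/\tau$ at $p=(1+\tau)\xi^2$, for any fixed $\tau\in(0,1)$ and large $n$. This proves the first claim.

Let $S:=\sum_{i\geq2}|g_i|^p$. By Chebyshev's inequality, $m^{-p}\sum_{i\geq2}\min(|g_i|,\xi)^p\to1$ in probability. The number of coordinates with $|g_i|>\xi$ has mean $1$, and $\|G\|_\infty^p/\xi^p$ is bounded in probability by Lemma~\ref{l:T}(a). Hence $S/m^p\to1$ in probability. In dimension $n-1$ the quantile $\xi$ is replaced by $T(1,\log(1-1/n))$, so \eqref{eq:neg} and Lemma~\ref{l:T}(a) give $\E(m^p/S)^4\lesssim1$. Thus $m^p/S\to1$ in $L_2$.

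Let $h_s(t):=(s+t^p)^{1/p}$. Comparing derivatives, we get for $t_1\neq t_2$
$$\min(1,m^p/s)\leq\frac{h_s(t_1)-h_s(t_2)}{\psi(t_1)-\psi(t_2)}\leq\max(1,m^p/s).$$
By orthogonality of the centered conditional expectations given different coordinates, and by the Efron--Stein inequality,
$$n\Var\big(\E(h_S(|g_1|)\mid g_1)\big)\leq\Var\|G\|_p\leq n\E\,\Var\big(h_S(|g_1|)\mid S\big).$$
Since $\Var Z=\frac12\E(Z-Z')^2$, the last two displays yield
$$\big(\E\min(1,m^p/S)\big)^2\leq\frac{\Var\|G\|_p}{n\Var\,\psi(|g|)}\leq\E\max(1,m^p/S)^2.$$
Both bounds tend to $1$.
\end{proof}

The function $J$ is positive and continuous, $J(1)=\pi^2/3$, and $(2-a)J(a)\to1$ as $a\uparrow2$.

\begin{lemma}\label{l:integral}
Let $L\leq p\leq3L$, and assume that $a:=m^2/p$ satisfies $\liminf a\geq1$ and $(2-a)\sqrt p\to\infty$. Then
$$n\Var\,\psi(|g|)=(1+o(1))\sqrt{2/\pi}\,(m/p)^3J(a)\,ne^{-m^2/2}+O(1/n).$$
\end{lemma}
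\begin{proof}
As $\psi$ is $1$--Lipschitz, $\psi(t)\leq\min(t,\xi)^p/(pm^{p-1})+(t-\xi)_+$. So $n\E\psi(|g|)\lesssim1$, which accounts for the term $O(1/n)$. The substitution $t=me^{s/p}$ gives
$$\E\psi(|g|)^2=\sqrt{\frac2\pi}\,\frac{m^3}{p^3}e^{-m^2/2}\int_\R p^2\big((1+e^s)^{1/p}-1\big)^2\exp\Big(\frac sp-\frac{ap}2(e^{2s/p}-1)\Big)ds.$$
We compare the integral with $J(a)=\int_\R\log^2(1+e^s)e^{-as}\,ds\simeq1/(2-a)$. Choose $K=o(\sqrt p)$ with $(2-a)K\to\infty$. On $[-K,K]$ the ratio of the two integrands tends to $1$ uniformly. For $s<-K$ both are at most $e^{(2-a)s}$, and for $s>K$ both are $O(s^2e^{-s/2})$. These two regions contribute $o(J(a))$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We may pass to subsequences freely. Let $\chi_r$ be a positive variable with density proportional to $t^{r-1}e^{-t^2/2}$; recall that $(\chi_r^2-r)/\sqrt{2r}$ is asymptotically standard normal as $r\to\infty$. We have $m^p=n\mu_p\Prob\{\chi_{p+1}\leq\xi\}+\xi^p$. In cases (i) and (ii), Lemma~\ref{l:reduce} and \eqref{eq:xi} therefore give
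\begin{equation}\label{eq:m}
m^p\sim n\mu_p\,\Phi\big((2L-p)/\sqrt{2p}\big).
\end{equation}
Recall also that $\mu_p\sim\sqrt2(p/e)^{p/2}$ when $p\to\infty$.

\medskip
\underline{Case (i).} Here $m^p\sim n\mu_p$. Write
$$\psi(t)=\frac{t^pr(t)}{pm^{p-1}},\qquad r(t):=\int_0^1\big(1+y(t/m)^p\big)^{1/p-1}dy\in(0,1].$$
If $p$ is bounded, then $r\to1$ pointwise, and the claim follows from Lemma~\ref{l:reduce} by dominated convergence.

Assume that $p\to\infty$ and $z_n:=(2L-p\log(2e))/\sqrt p\to z\in(-\infty,\infty]$. Then $m=\sqrt{2p}\exp\big(z_n/(2\sqrt p)+O(1/p)\big)$, and so
$$(\chi_{2p+1}/m)^p=\exp\big(\sqrt p\,(\zeta_n-z_n)/2+O(1)\big),$$
where $\zeta_n:=2\sqrt p\log(\chi_{2p+1}/\sqrt{2p})$ is asymptotically standard normal. Uniformly in $p\geq2$, $r(t)$ tends to $1$ as $(t/m)^p\to0$ and to $0$ as $(t/m)^p\to\infty$. Hence
$$\E|g|^{2p}r(|g|)^2=\mu_{2p}\,\E r(\chi_{2p+1})^2\sim\mu_{2p}\Phi(z).$$
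Since $(\E|g|^pr(|g|))^2\leq\mu_p^2=o(\mu_{2p})$, Lemma~\ref{l:reduce} gives the claim.

\medskip
\underline{Case (ii).} Put $\kappa:=\sqrt2\,\Phi((2L-p)/\sqrt{2p})$, which is bounded away from zero. By \eqref{eq:m},
$$m^2=\alpha p+2\alpha\log\kappa+o(1).$$
We have $\liminf\alpha\geq1$ and $2-\alpha\simeq(p-p_1)/L$. Thus Lemma~\ref{l:integral} applies with $a=\alpha+O(1/p)$, and $J(a)\sim J(\alpha)$. Its main term is equivalent to the expression in (ii). The term $O(1/n)$ is negligible, because $\alpha p/2\leq p_1<1.2L$ on $[p_1,3L]$ by convexity of $p\mapsto pn^{2/p}$.

\medskip
\underline{Case (iii) with $p/\xi^2\to1$.} Let $v:=p-\xi^2$. Then $v\sim p-2L$, $\xi=o(v)$, and $\lambda:=\xi^2/v\to\infty$. Substituting $t=\xi e^{-y/v}$ and using \eqref{eq:xi}, we get
$$m^p\sim n\E|g|^p\ind_{\{|g|\leq\xi\}}\sim\lambda\xi^p\int_0^\infty\exp\Big(-\frac{(p+1)y}v+\frac{\xi^2}2(1-e^{-2y/v})\Big)dy\sim\lambda\xi^p,$$
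since the integrand is at most $e^{-y}$ and converges to $e^{-y}$. As $0\leq1-\xi^2/p\leq1/\lambda$ and $\lambda\leq\xi$, it follows that $m^2=\xi^2+2\log\lambda+o(1)$. Lemmas~\ref{l:reduce} and~\ref{l:integral} now give
$$\Var\|G\|_p\sim\frac{J(1)}{\xi^2\lambda}=\frac{\pi^2v}{3\xi^4}\sim\frac{\pi^2}{12L}\Big(1-\frac{4L^2}{p^2}\Big).$$

\medskip
\underline{Case (iii) with $a_n:=\xi^2/p\to a\in[0,1)$.} Let $W:=\xi^2\log(\|G\|_p/\xi)$, and let $\mathcal E$ be an independent standard exponential variable. The function $N(y):=n\Prob\{|g|>\xi e^{y/\xi^2}\}$ converges to $e^{-y}$. It is log-concave, because $\log|g|$ has a log-concave density. Hence $N(y)\leq e^{-b_ny}$ on $\R$, where $b_n:=-N'(0)\to1$. For $t>0$,
$$\Prob\{\|G\|_p\leq t\mathcal E^{1/p}\}=\E\exp(-\|G\|_p^p/t^p)=\Prob\{|g|\leq t\mathcal E^{1/p}\}^n,$$
and the outer terms agree for $p=\infty$ as well. By dominated convergence,
$$\Prob\{W-a_n\log\mathcal E\leq y\}=\Big(1-\frac{\E N(y+a_n\log\mathcal E)}n\Big)^n\longrightarrow\exp\big(-\Gamma(1-a)e^{-y}\big).$$
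The limit is a shifted Gumbel law. Like $\log\mathcal E$, it has variance $\pi^2/6$.

Let $Z:=\xi(\|G\|_p-\xi)=\xi^2(e^{W/\xi^2}-1)$. For $y\geq0$ and large $n$, the same identity gives
$$\Prob\{W>y\}\,\Prob\{\mathcal E\leq1\}\leq\E N(y+a_n\log\mathcal E)\leq C_ae^{-y/2}.$$
For $0\leq y\leq\xi^2$ we have $\Prob\{Z<-y\}\leq\exp(-n\Prob\{|g|>\xi-y/\xi\})\leq\exp(-e^{y/2})$. Thus $Z$ is bounded in $L_4$, and $Z-W\to0$ in probability. Consequently $\Var(Z-a_n\log\mathcal E)\to\pi^2/6$. By independence, $\Var Z\to(1-a^2)\pi^2/6$, which is the claim.
\end{proof}

\section{Upper bounds for the deviations}\label{s:upper}

We begin with a chaining estimate.

\begin{lemma}\label{l:chain}
Let $f$ be Lipschitz and piecewise smooth, and let $\theta,K>0$ and $a\geq1$ satisfy
$$n\E\,(\theta f(g))^2e^{\theta|f(g)|}\leq K,\qquad n\E\big(e^{(\theta f'(g)/a)^2}-1\big)\leq K.$$
Then for $u\geq1$, with probability at least $1-e^{-u}$,
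$$\sup|V_f-n\E f(g)|\lesssim\theta^{-1}\big(K+u+(k-1)\log(2a)\big).$$
\end{lemma}
\begin{proof}
The first assumption gives $\E\exp(\pm\theta(V_f(x)-n\E f(g)))\leq e^K$ for every $x$. This settles the case $k=1$. Let $k\geq2$, and let $x(s)$, $0\leq s\leq\rho$, be a unit speed geodesic on the sphere from $x$ to $y$. Then
$$V_f(y)-V_f(x)=\int_0^\rho\sum_if'(\langle X_i,x(s)\rangle)\langle X_i,\dot x(s)\rangle\,ds,$$
and the two inner products are independent standard Gaussians. By Jensen's inequality,
$$\E\exp\Big(\pm\frac\theta{a\rho}\big(V_f(y)-V_f(x)\big)\Big)\leq\big(\E e^{(\theta f'(g)/a)^2/2}\big)^n\leq e^K.$$
For $j\geq0$ take a geodesic $2^{-j}/a$--net $\mathcal N_j$ with at most $(C2^ja)^k$ points, and set $s_j:=K+u+j+2+\log|\mathcal N_j|$. By Markov's inequality, the following holds outside an event of probability at most $\sum_j2e^{-u-j-2}\leq e^{-u}$. On $\mathcal N_0$ we have $|V_f-n\E f(g)|\leq s_0/\theta$; and for $j\geq1$ the values of $V_f$ at any point of $\mathcal N_j$ and at a fixed nearest point of $\mathcal N_{j-1}$ differ by at most $2^{1-j}s_j/\theta$. It remains to sum over $j$ and use continuity.
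\end{proof}

\begin{lemma}\label{l:truncated}
Let $2\leq p\leq3L$, $u\geq1$, $t>\xi$, and $f(s):=\min(|s|,t)^p$. With probability at least $1-e^{-u}$,
$$\sup|V_f-n\E f(g)|\lesssim\sigma\sqrt q+\frac{q\,t^p}{t^2-\xi^2}.$$
\end{lemma}
\begin{proof}
Put $v:=t^2-\xi^2$ and $\theta:=\min\big(v/(200t^p),\sqrt q/\sigma\big)$. We claim that
\begin{equation}\label{eq:expmom}
n\E(\theta f(g))^2e^{\theta f(g)}\lesssim\theta^2\sigma^2+1\lesssim q.
\end{equation}

Suppose first that $p\leq\xi^2/100$. Since $\theta\leq t^{2-p}/200$, we have $\theta f(g)\leq\frac{g^2}{200}\min(1,|g|/t)^{p-2}$. If $g^2\leq25p$, then $|g|\leq t/2$, and so $\theta f(g)\leq1$. Further,
$$\E|g|^{2p}e^{g^2/200}\ind_{\{g^2>25p\}}\leq e^{-25p/8}\E|g|^{2p}e^{g^2/4}=e^{-25p/8}2^{p+1/2}\mu_{2p}\leq\mu_{2p}.$$
As $n\mu_{2p}\simeq\sigma^2$ by \eqref{eq:trunc}, we obtain \eqref{eq:expmom}.

Suppose now that $p>\xi^2/100$. Then $(t/\xi)^p\geq pv/(2\xi^2)\geq v/200$, so $\theta\xi^p\leq1$. The event $\{|g|\leq\xi\}$ thus contributes at most $e\theta^2\sigma^2$. If $y:=g^2-\xi^2>0$, convexity of $s\mapsto s^{p/2}$ gives $f(g)\leq\xi^p+t^py/v$, whence $\theta f(g)\leq1+y/200$. By \eqref{eq:tail} this event contributes $O(1)$. This proves \eqref{eq:expmom}.

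Finally, let $z:=(\theta f'(g)/p)^2=\theta^2|g|^{2p-2}\ind_{\{|g|<t\}}$. We have $z\leq\theta f(g)$, because $\theta t^{p-2}\leq1$. For $|g|\geq1$ it follows that $e^z-1\leq ze^z\leq(\theta f(g))^2e^{\theta f(g)}$, while for $|g|<1$ we have $e^z-1\leq2\theta^2$. Since $n\lesssim\sigma^2$, Lemma~\ref{l:chain} applies with $a=p$ and $K=Cq$.
\end{proof}

With $t=T$, the lemma loses a factor $q/w$, which can be of order $\log p$. The next proposition removes it.

\begin{prop}\label{p:upper}
Let $2\leq p\leq3L$ and $u\geq2$. With probability at least $1-3e^{-u}$ we have $\sup|F-M^p|\lesssim B$.
\end{prop}
\begin{proof}
It suffices to prove the estimate with some deterministic number in place of $M^p$: since $3e^{-u}<1/2$, that number is then within $CB$ of $M^p$. With probability at least $1-e^{-u}$ all rows have length at most $T$, and we work on this event. Let $p_*$ be a large universal constant.

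If $p\leq p_*$ or $k\leq\sqrt L$, then $q\lesssim w$ by Lemma~\ref{l:q}, and we apply Lemma~\ref{l:truncated} with $t=T$. From now on $p>p_*$ and $k>\sqrt L$, so that $w\gtrsim\sqrt L$.

If $w<p^{-3/4}T^2$, then $T^2\leq4L$, and consequently $p\lesssim L^{2/3}$. Hence $qT^p/w\lesssim T^p\log p\leq\sqrt n\lesssim\sigma$, and the choice $t=T$ works again.

Let $w\geq p^{-3/4}T^2$, and take $t:=p^{-1/p}T$. Then $T^2-t^2\leq2T^2(\log p)/p\leq w/2$, so $t^2-\xi^2\geq w/2$. The bound in Lemma~\ref{l:truncated} is therefore at most $\sigma\sqrt q+CT^p(\log p)/p\lesssim B$. Moreover,
$$0\leq F(x)-V_f(x)\leq T^p\,\big|\{i:\,|\langle X_i,x\rangle|>t\}\big|.$$
If the last set has at least $j\geq2$ elements for some $x$, then a signed sum of some $j$ rows has length greater than $jt$. As $jt^2\geq T^2\geq k$, Chernoff's bound shows that this has probability at most
$$(2n)^j\Prob\{\|X\|_2^2>jt^2\}\leq\exp\Big(j\big(L+\log2-t^2/2\big)+\frac k2\log\frac{ejT^2}k\Big).$$
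Here $t^2/2-L-\log2\geq w/4-C\log L\geq w/8$. By Lemma~\ref{l:T}(b), the exponent is at most $(-j/8+C\log(ej))w$. For a large universal constant $j$ this is at most $-w\leq-u$, and the result follows.
\end{proof}

When $B$ exceeds $m^p$, the proposition gives no lower bound for $F$. We then use Ehrhard's inequality, in the way it is used by Paouris and Valettas \cite{PV}.

\begin{lemma}\label{l:ehr}
Let $p\leq\infty$ and $\Prob\{\|G\|_p\leq M+\lambda\}\geq\Phi(1)$. For $u\geq1$ and $0<\tau\leq1/2$, with probability at least $1-e^{-u}$,
$$\inf\|\G x\|_p\geq M-C\lambda\sqrt{u+(k-1)\log(1/\tau)}-\tau\sup\|\G x\|_p.$$
\end{lemma}
\begin{proof}
By Ehrhard's inequality \cite{Ehrhard}, the function $t\mapsto\Phi^{-1}(\Prob\{\|G\|_p\leq t\})$ is concave. It vanishes at $M$ and is at least $1$ at $M+\lambda$. Hence $\Prob\{\|G\|_p\leq M-\lambda z\}\leq\Phi(-z)\leq e^{-z^2/2}$ for $z>0$. Take a union bound over a $\tau$--net of the sphere and use the triangle inequality.
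\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~B]
By Lemma~\ref{l:T} and \eqref{eq:TL}, $\Delta(k,u+2)\lesssim\Delta(k,u)$. So it is enough to show that $D\lesssim\Delta$ with probability at least $1-4e^{-u}$.

\medskip
\underline{The case $p\leq3L$.} On the event of Proposition~\ref{p:upper} we have $\sup\|\G x\|_p\leq M+C\Delta$. If $B\leq cm^p$ for a small $c$, the same event gives $\inf\|\G x\|_p\geq M-C\Delta$. Assume that $B>cm^p$. Then
$$\Delta\gtrsim m/p+(T-m)_+.$$
We may assume that $T\leq2m$, since otherwise $\Delta\gtrsim M$ and the bound for the infimum is trivial. Proposition~\ref{p:upper} with $k=1$, $u=3$, together with \eqref{eq:triv}, shows that Lemma~\ref{l:ehr} applies with $\lambda=C\sigma/(pm^{p-1})$. Taking $\tau=1/p$, we see that it remains to check that
\begin{equation}\label{eq:lambda}
\lambda\sqrt q\lesssim m/p+(T-m)_+.
\end{equation}
If $p\leq\xi^2/100$, then $q\lesssim m^2\log p$, and \eqref{eq:trunc} gives $\sigma^2q/m^{2p}\lesssim2^pn^{2/p-1}p\log p\lesssim1$. This implies \eqref{eq:lambda}. If $p>\xi^2/100$, then $m^2\simeq p$ and $\sigma/m^p\leq(\xi/m)^{p/2}$ by \eqref{eq:triv}, while $\sqrt q\lesssim w\lesssim m(T-\xi)$. Thus
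$$\lambda\sqrt q\lesssim(\xi/m)^{p/2}\big((T-m)_++m-\xi\big),$$
and \eqref{eq:lambda} follows, because $s^{p/2}(1-s)\leq2/p$ on $[0,1]$.

\medskip
\underline{The case $p>3L$.} For the exponent $3L$, relation \eqref{eq:trunc} and Lemmas~\ref{l:q} and~\ref{l:med} show that the corresponding quantities $M^{3L}$ and $B$ are $O(T^{3L})$. By Proposition~\ref{p:upper}, with probability at least $1-3e^{-u}$,
$$\sup\|\G x\|_p\leq\sup\|\G x\|_{3L}\leq(1+C/L)T.$$
By \eqref{eq:TL} this is at most $M+C\Delta$. The case $k=1$, $u=3$ shows that
\begin{equation}\label{eq:Mlarge}
\xi\leq M\leq\xi+C/\xi,
\end{equation}
and that Lemma~\ref{l:ehr} applies with $\lambda=C/\xi$. With $\tau=1/(3L)$, that lemma and Lemma~\ref{l:q} give $M-\inf\|\G x\|_p\lesssim w/\xi+T/L$. This is $O(\Delta)$ if $T\leq2\xi$. If $T>2\xi$, then $M\lesssim\Delta$ and there is nothing to prove.
\end{proof}

\section{Lower bounds for the deviations}\label{s:lower}

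The Gaussian term in $\Delta$ will come from the following statement.

\begin{lemma}\label{l:minor}
For any $\eta\in(0,1)$ there is $c_\eta>0$ with the following property. Let $f$ be continuous, $t\geq2$, and $|f|\leq b$ on $[-t,t]$. Let $\mathcal S\subset S^{k-1}$ consist of $N\geq2$ points. Assume that for all distinct $x,y\in\mathcal S$,
$$n\E\big(f(\langle X,x\rangle)-f(\langle X,y\rangle)\big)^2\ind_{\{|\langle X,x\rangle|\leq t,\,|\langle X,y\rangle|\leq t\}}\geq v^2,$$
and that $\log N\leq c_\eta v^2/b^2$. Then $\osc_{\mathcal S}V_f\geq c_\eta v\sqrt{\log N}$ with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
Let $h_i(x):=f(\langle X_i,x\rangle)-f(\langle X_i',x\rangle)$, and let $\bar h_i(x)$ be the nearest point to $h_i(x)$ in $[-2b,2b]$. Fix $x\neq y$, and denote by $U$ and $A$ the difference and the event appearing in the assumption. We have $\Prob(A)\geq1/2$, and $\E U\ind_A=0$ by exchangeability. Hence
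$$\E(\bar h_i(x)-\bar h_i(y))^2\geq\E(U-U')^2\ind_A\ind_{A'}=2\Prob(A)\,\E U^2\ind_A\geq v^2/n.$$

Let $j$ be a large integer depending on $\eta$, and let $c_\eta$ be small in terms of $j$. Since $v^2\leq4b^2n$, the assumptions force $n\geq j$. Split $\{1,\dots,n\}$ into $j$ blocks of size at least $n/(2j)$, and fix a block $I$. By Chernoff's inequality for independent variables in $[0,16b^2]$, with probability at least $1-N^2\exp(-cv^2/(jb^2))\geq1/2$ we have
$$\sum_{i\in I}(\bar h_i(x)-\bar h_i(y))^2\geq\frac{v^2}{4j}\qquad\mbox{for all distinct }x,y\in\mathcal S.$$
On this event, the two parts of Theorem~\ref{t:sud} give
$$\E_\epsilon\osc_{\mathcal S}\sum_{i\in I}\epsilon_ih_i\geq2\,\E_\epsilon\max_{\mathcal S}\sum_{i\in I}\epsilon_i\bar h_i\gtrsim v\sqrt{(\log N)/j}.$$
The $h_i$ are symmetric. By the Kahane and Paley--Zygmund inequalities it follows that $\osc_{\mathcal S}\sum_{i\in I}h_i\geq cv\sqrt{(\log N)/j}$ with probability at least $c$. Now apply \eqref{eq:LO} to the $j$ block sums with $\nu=cj$, and then \eqref{eq:desym}.
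\end{proof}

For $k\geq2$ and $p\geq1$ there is a set $\mathcal S_p\subset S^{k-1}$ of $\lceil(2\sqrt p)^{k-1}\rceil$ points such that
\begin{equation}\label{eq:sep}
0\leq\langle x,y\rangle\leq1-1/(32p)\qquad\mbox{for all distinct }x,y\in\mathcal S_p.
\end{equation}
Indeed, by comparing volumes, the ball of radius $1/2$ in $\R^{k-1}$ contains a $1/(4\sqrt p)$--separated set of this size, and we lift it to the upper hemisphere.

\begin{prop}\label{p:lower}
Let $2\leq p\leq3L$.

(a) For $k\geq1$ and $u\geq2$ we have $\Prob\{\sup|F-M^p|\geq cB\}\geq e^{-u}$.

(b) For $k\geq2$, $\eta\in(0,1)$ and $n\geq n_\eta$ we have $\Prob\{\osc F\geq c_\eta B(k,2)\}\geq1-\eta$.
\end{prop}
\begin{proof}
In part (b) we set $u=2$. We first prove both claims with $T^p$ in place of $B$. Let $W_i(x):=|\langle X_i,x\rangle|^p-|\langle X_i',x\rangle|^p$ and $T_s:=T(k,u-s)$ for a constant $s$, so that $T_s^p\geq e^{-3s}T^p$. With probability at least $e^{s-u}/(2n)$ we have $\|X_i\|_2>T_s$ and $|\langle X_i',x\rangle|\leq1$ for $x:=X_i/\|X_i\|_2$. In that case $W_i(x)\geq T_s^p/2$, while $W_i(y)\leq0$ for $y\perp x$. So \eqref{eq:LO} applies to $F-F'=\sum_iW_i$ with $\nu=e^{s-u}/2$. For $s=3$ it gives
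$$\Prob\{\sup|F-M^p|\geq T_3^p/4\}\geq\tfrac14\big(1-\exp(-10e^{-u})\big)\geq e^{-u}.$$
For $k\geq2$ and large $s=s(\eta)$, together with \eqref{eq:desym}, it gives $\Prob\{\osc F\geq T_s^p/4\}\geq1-\eta$.

It remains to consider the case $\sigma\sqrt q\geq KT^p$, where $K$ is a large constant (depending on $\eta$ in part (b)). We use Lemma~\ref{l:minor} with $f(s)=|s|^p$, $t=\min(\sqrt{2p},\xi)$ and $b=t^p$. Let $\rho=\langle x,y\rangle$ satisfy \eqref{eq:sep}, and write $\langle X,x\rangle=g$, $\langle X,y\rangle=\rho g+\sqrt{1-\rho^2}g'$. If $1\leq g\leq t$ and $-1/2\leq g'\leq0$, then $|\langle X,y\rangle|\leq(1-1/(32p))g$, and hence $f(\langle X,x\rangle)-f(\langle X,y\rangle)\gtrsim g^p$. By \eqref{eq:trunc} we may therefore take $v=c\sigma$. By Lemma~\ref{l:q}, $\sigma\sqrt q\gtrsim Kqb$, that is, $v^2/b^2\gtrsim K^2q$. Thus Lemma~\ref{l:minor} applies to every set of $e^{O(q)}$ points satisfying \eqref{eq:sep}.

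Applied to $\mathcal S_p$, it proves (b), and also (a) when $u\leq(k-1)\log p$. If $u>(k-1)\log p$, apply it instead to the standard basis of $\R^N$, with $N:=\lfloor e^u/2\rfloor$ and $\eta=1/2$. We find that with probability at least $1/2$, one of $N$ independent copies of $\|G\|_p^p$ differs from $M^p$ by at least $c\sigma\sqrt u$. For a single copy this has probability at least $1/(2N)\geq e^{-u}$, which proves (a).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~B]
By concavity, $|z-M|\geq\omega_M(|z^p-M^p|)$ for $z\geq0$. For $p\leq3L$ the claim therefore follows from Proposition~\ref{p:lower}(a). Let $p>3L$. With probability at least $1-\exp(-e^{1-u})\geq e^{-u}$,
$$\sup\|\G x\|_p\geq\max_i\|X_i\|_2>T(k,u-1)\geq(1-1/L)T.$$
By \eqref{eq:Mlarge}, this implies $D\geq T-\xi-CT/L$. Since $w\geq u\geq u_0$, inequality \eqref{eq:TL} gives $D\geq\Delta/2$ when $u_0$ is large.
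\end{proof}

\section{Proofs of Theorem~C and Corollary~D}\label{s:dvor}

We realize $E$ as the range of $\G$ and write $\delta=\delta(n,p,k)$. In the proof of Theorem~C, constants may depend on $\eta$, and ``with high probability'' means with probability at least $1-\eta/10$. The parameter $u$ is a large constant depending on $\eta$. By the standard bounds for singular values of a Gaussian matrix, with high probability
\begin{equation}\label{eq:sing}
\sup\big|\|\G x\|_2^2/n-1\big|\lesssim\sqrt{k/n}.
\end{equation}
Note also that $d_p(E)$ is stochastically increasing in $k$. We treat separately the ranges $p>p_0$ and $p\leq p_0$, where $p_0=p_0(\eta)\geq5$ is chosen in the first of them.

\subsection{Large exponents}

For $k\geq\lfloor\sqrt n\rfloor$ we have $\delta=1$; when $p\leq3L$, this is because $R\geq\sqrt k\geq2m$. By monotonicity we may thus assume that $k\leq\sqrt n$. Let $\varrho_p:=\sup\|\G x\|_p/\inf\|\G x\|_p$.

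By Lemmas~\ref{l:T} and~\ref{l:med} and \eqref{eq:Mlarge}, $\delta\simeq\min(1,\Delta(k,u)/M)$. So Theorem~B gives $\min(1,\varrho_p-1)\lesssim\delta$ with high probability. For the reverse bound, first let $p\leq3L$. With high probability $\osc F\gtrsim B(k,2)$ by Proposition~\ref{p:lower}(b), and $\inf F\leq F(e_1)\lesssim m^p$ by Proposition~\ref{p:upper} with $k=1$. Hence $\varrho_p^p-1\gtrsim B(k,2)/m^p$, and $\varrho_p-1\gtrsim\delta$. If $p>3L$, then with high probability
$$\sup\|\G x\|_p\geq\max_i\|X_i\|_2\geq(1-C/L)R,\qquad\|\G e_1\|_p\leq(1+C/L)\xi,$$
by Lemma~\ref{l:T}(a) and Theorem~B. Since $R/\xi-1\gtrsim\delta\gtrsim(\log L)/L$, we again get $\varrho_p-1\gtrsim\delta$. None of these constants depends on $p_0$.

We have $\varrho_p/\varrho_2\leq d_p(E)\leq\varrho_p\varrho_2$, and $\varrho_2-1\lesssim\sqrt{k/n}$ by \eqref{eq:sing}. It remains to show that $\sqrt{k/n}/\delta$ is as small as we wish when $p_0$ and $n$ are large. For $p>3L$ this is clear. For $p\leq3L$ we have $\delta\gtrsim p^{-1}\min(1,\sigma\sqrt k/m^p)$. The ratio $n\sigma^2/m^{2p}$ increases in $p$, by log-convexity of moments, and is of order $2^p$ for $p\leq\xi^2/2$. So it is at least $c\min(2^p,\sqrt n)$, and
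$$\sqrt{k/n}\,/\delta\lesssim p2^{-p/2}+Ln^{-1/4},$$
as required.

\subsection{Bounded exponents}

Let $1\leq p\leq p_0$. The case $p=2$ is trivial, and the point is to obtain constants which are uniform as $p\to2$. Put
$$\ell(t):=\int_1^ts^{p-3}ds,\qquad\phi(t):=t^2\ell(|t|)=\frac{|t|^p-t^2}{p-2},\qquad\beta(k):=\sqrt{\frac kn}+\frac{\phi(\sqrt k)}n.$$
Then $\delta\simeq\min(1,|p-2|\beta(k))$; for $p\geq3$ this follows from $m^p\simeq\sigma^2\simeq n$ and $R^2\simeq k+L$. Since $\ell(2t)=\ell(t)+t^{p-2}\ell(2)$ and $t^{p-2}=1+(p-2)\ell(t)$, we have $1+\ell(2t)\lesssim1+\ell(t)$ for $t\geq1$. Thus $\beta$ is increasing, and $\beta(2k)\lesssim\beta(k)$ for $k\leq n$.

\medskip
\underline{Step 1.} We show that with high probability
\begin{equation}\label{eq:phi}
\sup|V_\phi/n-\E\phi(g)|\lesssim\beta(k).
\end{equation}
Let $\Lambda:=1+\ell(T)$. For $|t|\leq T$ we have $|\phi(t)|\lesssim\Lambda(1+t^2)$ and $|\phi'(t)|\lesssim\Lambda(1+|t|)$, and both quantities are $O((1+|t|)^{p_0+2})$. Therefore Lemma~\ref{l:chain} applies to $\phi(\min(|t|,T))$ with $a=1$, $\theta=c\min(1/\Lambda,\sqrt{k/n})$ and $K\lesssim n\theta^2\leq k$. When all rows have length at most $T$, it bounds the left hand side of \eqref{eq:phi} by $C(\sqrt{k/n}+k\Lambda/n)$. Recall that $T^2\lesssim k+L$. If $k\leq L$, then $k\Lambda\leq\sqrt n$. If $k>L$, then $\Lambda\lesssim1+\ell(\sqrt k)$. This proves \eqref{eq:phi}.

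\medskip
\underline{Step 2.} Let $a:=(1+p\E\phi(g))/2$ and $f(t):=\phi(t)-at^2$. We show that for $k\leq cn$, with high probability,
\begin{equation}\label{eq:oscf}
\osc V_f\simeq n\beta(k).
\end{equation}
The upper bound follows from \eqref{eq:sing} and \eqref{eq:phi}.

The function $f(t)=t^2(\ell(|t|)-a)$ is jointly continuous in $(p,t)$, and is non-constant on $[-2,2]$ for every $p\in[1,p_0]$, including $p=2$. For distinct $x,y\in\mathcal S_1$, the density of $(\langle X,x\rangle,\langle X,y\rangle)$ is bounded from below on $[-2,2]^2$. By compactness, Lemma~\ref{l:minor} applies to $\mathcal S_1$ with $t=2$, $b\simeq1$ and $v^2\simeq n$. It gives $\osc V_f\gtrsim\sqrt{kn}$, which suffices unless $\ell(\sqrt k)$ exceeds a large constant.

In the latter case, let $W_i(x):=f(\langle X_i,x\rangle)-f(\langle X_i',x\rangle)$, take $x=X_i/\|X_i\|_2$, and take a unit vector $y\perp x$ depending only on $X_i$. With probability at least $c$ we have $\|X_i\|_2^2\geq k$ and $|\langle X_i',x\rangle|,|\langle X_i',y\rangle|\leq1$. Then
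$$W_i(x)-W_i(y)\geq k(\ell(\sqrt k)-a)-C\geq\phi(\sqrt k)/2.$$
Now \eqref{eq:LO} with $\nu=cn$ and \eqref{eq:desym} give $\osc V_f\geq\phi(\sqrt k)/4$ with high probability. This proves \eqref{eq:oscf}.

\medskip
\underline{Step 3.} Put $z:=\|\G x\|_2^2/n$ and $H(x):=z^{-p/2}F(x)/n$, so that $d_p(E)^p=\sup H/\inf H$. Since $F/n=z+(p-2)V_\phi/n$,
$$\frac{H-1}{p-2}=\frac{z^{1-p/2}-1}{p-2}+z^{-p/2}\frac{V_\phi}n.$$
For $k\leq cn$, expand the right hand side at $z=1$ and use \eqref{eq:sing} and \eqref{eq:phi}. Uniformly in $x$ and $p$, it equals
$$\frac{V_\phi}n-a(z-1)+O\big(\sqrt{k/n}\,\beta(k)\big)=a+\frac{V_f}n+O\big(\sqrt{k/n}\,\beta(k)\big).$$
In particular, $H=\mu_p+O(|p-2|\beta(k))$. Let $k_0\geq2$ be the largest integer with $k_0\leq c_0n$ and $|p-2|\beta(k_0)\leq c_0$, where $c_0$ is a sufficiently small constant. For $k\leq k_0$, relation \eqref{eq:oscf} gives
$$d_p(E)-1\simeq\osc H\simeq|p-2|\beta(k).$$

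Finally, let $k>k_0$. By maximality of $k_0$, either $|p-2|\beta(k_0)\simeq1$ or $k_0\simeq n$. In both cases $\delta\simeq|p-2|\beta(k_0)$, so the lower bound follows by monotonicity. The upper bound is trivial in the first case. In the second we use $d_p(E)\leq n^{|1/p-1/2|}$ to get
$$\min(1,d_p(E)-1)\lesssim\min(1,|p-2|L)\lesssim\min(1,|k^{p/2-1}-1|)\lesssim\delta.$$
Theorem~C is proved.\qed

\subsection{Proof of Corollary~D}

By Theorem~C with $\eta=1/4$, for $2\leq k\leq n$ and $\varepsilon<1$,
$$\delta(n,p,k)\leq c\varepsilon\ \Longrightarrow\ k\leq k(n,p,\varepsilon)\ \Longrightarrow\ \delta(n,p,k)\leq C\varepsilon.$$

(a) Here $m^p\simeq n(p/e)^{p/2}$ and $\sigma\simeq\sqrt n\,(2p/e)^{p/2}\geq(eL)^{p/2}$, the last inequality holding because $p\leq L/2$. By Lemma~\ref{l:T}, $R^2\leq eL$ if $k\leq cL$, and $R^2\lesssim k$ otherwise. Hence
$$\delta\lesssim\frac{2^{p/2}}p\sqrt{\frac{k\log p}n}+\frac{(Ck/p)^{p/2}}n,$$
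which gives the lower bound for $k(n,p,\varepsilon)$.

Conversely, let $\delta\leq C\varepsilon<1$. Then
$$\sigma\sqrt{k\log p}+k^{p/2}\leq m^p\big((1+C\varepsilon)^p-1\big)\leq C\varepsilon p2^pm^p,$$
and so $k\lesssim p(\varepsilon n)^{2/p}$. If $\varepsilon\leq1/p$, the middle expression is $O(p\varepsilon m^p)$, and we also get $k\lesssim p^2\varepsilon^2n/(2^p\log p)$. If $\varepsilon>1/p$, this second bound follows from the first, because $pn^{2/p}\lesssim n/(2^p\log p)$ for $3\leq p\leq L/2$.

(b) By \eqref{eq:trunc}, $\sigma/m^p=n^{-\gamma+o(1)}$. Thus $\delta\geq n^{-\gamma-o(1)}$ for all $k\geq2$, which settles the case $a>\gamma$. For fixed $\tau>0$ and $k\leq\tau L$, Lemma~\ref{l:T} and \eqref{eq:triv} give $R^p\leq\sigma n^{C\tau\log(2+1/\tau)}$. If $a<\gamma$ and $\tau$ is small, it follows that $\delta=o(n^{-a})$. On the other hand, $\delta=1$ for $k\geq4m^2$, and $m^2\leq2e^{2/b}L$.\qed

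\end{document}
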